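\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}

\title{Coxeter-Dynkin diagrams of bimodal singularities from a tautological line bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ebeling and Ploog realised Coxeter-Dynkin diagrams of the twenty weighted homogeneous bimodal singularities by sheaves on K3 surfaces. We give a short, uniform proof of their theorem. The case by case resolution of curves is replaced by a single line bundle, whose degrees come from the McKay correspondence and whose self-intersection number is found by counting monomials. The argument also repairs the construction in three cases.
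\end{abstract}

\section*{Introduction}
Let $f$ be an invertible polynomial in three variables and $f^T$ its Berglund-H\"ubsch transpose. A Coxeter-Dynkin diagram of $f^T$ records the intersection numbers of a distinguished basis of vanishing cycles. Mirror symmetry predicts that these numbers occur as Euler pairings of sheaves on a surface built from $f$.

For the exceptional unimodal singularities, such sheaves were found by W.~Ebeling and D.~Ploog \cite{EP10}. M.~Kobayashi, M.~Mase and K.~Ueda \cite{KMU} obtained a similar collection by means of the derived McKay correspondence. In \cite[Theorem~7]{EP}, Ebeling and Ploog treated the 6 quadrilateral and the 14 exceptional bimodal singularities. They compactify a deformation of $f$ to a singular K3 surface $Y$, follow the curves $w=0$ and $x=0$ through its resolution, and compare the result with the diagrams of \cite{E83}. The middle step is a calculation in charts for each of the twenty surfaces, and three of these calculations are written out. Mase and Ueda \cite{MU} showed that the existence of objects with the required pairings also follows from homological mirror symmetry for $f$, combined with theorems of Orlov and Ueda. That argument does not identify the objects with the sheaves of \cite{EP}.

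In this paper, we regard $x$ as a section of a tautological line bundle, in the sense of G.~Gonzalez-Sprinberg and J.-L.~Verdier \cite{GV}, and work with its zero divisor $D$. The intersection numbers of $D$ with the exceptional curves depend only on the character of $x$. Since no other monomial has this character, Riemann-Roch gives $D^2=-2$, and the shape of the curve $x=0$ follows from this equation. We need no genus formula, no resolution of curve germs, no list of all singular points of $Y$ and no Ext groups. What still depends on the singularity is arithmetic with the exponents in Table~\ref{Tab}. As in \cite{EP}, the diagrams on the side of the vanishing cycles are taken from \cite{E83}.

A few of the definitions in \cite{EP} have to be amended for the theorem to hold; see Remarks~\ref{RemGroup}, \ref{RemRed} and~\ref{RemLists}. The only substantial change concerns $W_{18}$, $S_{17}$ and $U_{16}$. There the strict transform of $x=0$ is not a root, and $D$ takes its place.

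\section{Bimodal singularities and their diagrams}
Throughout, $f=M_1+M_2+M_3$ is one of the polynomials in Table~\ref{Tab}, with monomials $M_i$ and exponent matrix $N$. The polynomial $f^T$ with exponent matrix $N^T$ defines the bimodal singularity named in the first column. We write $(q_1,q_2,q_3;d)$ for the reduced weight system of $f$ and put
\[ q_0:=d-q_1-q_2-q_3, \qquad a:=|\det(N-J)|=|\det N|\,q_0/d , \]
where $J$ is the $3\times3$ matrix with all entries $1$. The polynomials and the numbers $\alpha_i$, $m_i$ come from \cite[Tables 2--4]{EP}, where $m_i$ is written $\alpha_i-\beta_i-1$. The other entries are explained in the next section. We call $J_{3,0}$, $Z_{1,0}$, $Q_{2,0}$ the \emph{split cases}.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllllll}
\toprule
Name & $f$ & $F-f$ & $q_0,q_1,q_2,q_3$ & $\alpha_1,\alpha_2,\alpha_3$ & $m_1,m_2,m_3$ & $P_1,P_2,P_3$\\
\midrule
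\multicolumn{7}{l}{Type ${\rm I}_0^*$: \ $a=2$, \ $g=\frac12(0,1,1,0)$}\\
$J_{3,0}$ & $x^6+xy^3+z^2$  & $w^{18}$ & $1,3,5,9$  & $2,3,10$ & $0,0,2$ & $z,\ y,\ xz$\\
$Z_{1,0}$ & $x^5y+xy^3+z^2$ & $w^{14}$ & $1,2,4,7$  & $2,4,8$  & $0,0,2$ & $z,\ yz,\ xz$\\
$Q_{2,0}$ & $x^4z+xy^3+z^2$ & $w^{12}$ & $2,3,7,12$ & $3,3,7$  & $0,0,2$ & $y,\ yz,\ xz$\\
$W_{1,0}$ & $x^6+y^2z+z^2$  & $w^{12}$ & $1,2,3,6$  & $2,6,6$  & $0,1,1$ & $y,\ x,\ xz$\\
$S_{1,0}$ & $x^5y+y^2z+z^2$ & $w^{10}$ & $2,3,5,10$ & $3,5,5$  & $0,1,1$ & $yz,\ x,\ xz$\\
$U_{1,0}$ & $x^3y+y^2z+z^3$ & $w^{9}$  & $1,2,3,3$  & $3,4,6$  & $1,0,1$ & $x,\ yz,\ xz$\\
\midrule
\multicolumn{7}{l}{Type ${\rm IV}^*$: \ $a=2$, \ $g=\frac12(0,1,1,1)$}\\
$E_{18}$ & $x^5+y^3+xz^2$   & $zw^9$      & $1,3,5,6$ & $2,3,12$ & $0,0,3$ & $z,\ y,\ xy$\\
$Z_{17}$ & $x^4y+y^3+xz^2$  & $zw^7$      & $1,2,4,5$ & $2,4,10$ & $0,0,3$ & $z,\ yz,\ xy$\\
$Q_{16}$ & $x^4z+y^3+xz^2$  & $zw^6+yw^7$ & $2,3,7,9$ & $3,3,9$  & $0,0,3$ & $y,\ yz,\ xy$\\
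$W_{17}$ & $x^5+xz^2+y^2z$  & $zw^6+yw^7$ & $1,2,3,4$ & $2,6,8$  & $0,1,2$ & $y,\ xz,\ xy$\\
$S_{16}$ & $x^4y+xz^2+y^2z$ & $zw^5+yw^6$ & $2,3,5,7$ & $3,5,7$  & $0,1,2$ & $yz,\ xz,\ xy$\\
$U_{16}$ & $x^5+y^2z+yz^2$  & $xw^6$      & $2,3,5,5$ & $5,5,5$  & $1,1,1$ & $x,\ xy,\ xz$\\
\midrule
\multicolumn{7}{l}{Type ${\rm III}^*$: \ $a=3$, \ $g=\frac13(0,1,1,2)$}\\
$E_{19}$ & $x^7+xy^3+z^2$  & $yw^{10}$      & $1,2,4,7$   & $2,3,12$ & $0,0,2$ & $z,\ y,\ xz$\\
$Z_{18}$ & $x^6y+xy^3+z^2$ & $yw^8+xw^{10}$ & $3,4,10,17$ & $2,4,10$ & $0,0,2$ & $z,\ yz,\ xz$\\
$Q_{17}$ & $x^5z+xy^3+z^2$ & $yw^7$         & $1,1,3,5$   & $3,3,9$  & $0,0,2$ & $y,\ yz,\ xz$\\
$W_{18}$ & $x^7+y^2z+z^2$  & $xw^8$         & $3,4,7,14$  & $2,7,7$  & $0,1,1$ & $y,\ x,\ xz$\\
$S_{17}$ & $x^6y+y^2z+z^2$ & $xw^7$         & $1,1,2,4$   & $3,6,6$  & $0,1,1$ & $yz,\ x,\ xz$\\
\midrule
\multicolumn{7}{l}{Type ${\rm II}^*$: \ $a=5$, \ $g=\frac15(0,1,2,3)$}\\
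$E_{20}$ & $x^{11}+y^3+z^2$ & $xw^{12}$ & $5,6,22,33$ & $2,3,11$ & $0,0,1$ & $z,\ y,\ x$\\
$Z_{19}$ & $x^9y+y^3+z^2$   & $xw^{10}$ & $5,4,18,27$ & $2,4,9$  & $0,0,1$ & $z,\ yz,\ x$\\
$Q_{18}$ & $x^8z+y^3+z^2$   & $xw^9$    & $5,3,16,24$ & $3,3,8$  & $0,0,1$ & $y,\ yz,\ x$\\
\bottomrule
\end{tabular}
\caption{The twenty cases. The last column lists the coordinates among $x,y,z$ which vanish at $P_i$.}\label{Tab}
\end{table}

A \emph{root} in a lattice is a vector $e$ with $\langle e,e\rangle=-2$. The \emph{diagram} of a sequence of roots is the numbered graph of its Gram matrix: an edge stands for the product $1$ and a double dashed edge for the product $-2$. Let $\Gamma$ be the graph with the following vertices, in this order.
\begin{itemize}
\item Three chains, called \emph{arms}, of $\alpha_1-1$, $\alpha_2-1$ and $\alpha_3-1$ vertices.
\item A lower and an upper central vertex. They are joined to each other by a double dashed edge, and both are joined to the last vertex of each arm.
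\item A chain $\bullet_1,\dots,\bullet_a$. The vertex $\bullet_1$ is joined to the upper central vertex, and $\bullet_{\min(a,3)}$ is joined to the $m_i$-th vertex of the $i$-th arm whenever $m_i>0$.
\end{itemize}

We use two classical facts about $f^T$.
\begin{itemize}
\item[(F1)] The Milnor lattice of $f^T$ has a distinguished basis of vanishing cycles with diagram $\Gamma$. This is the result of \cite{E83}, in the form in which it is recalled in \cite[\S2]{EP}; see also \cite[\S6]{ET}.
\item[(F2)] The Milnor lattice of $f^T$ is non-degenerate. Indeed, the exceptional divisor of the minimal resolution is a tree of smooth rational curves, of the Kodaira type shown in the table \cite{EW}, so the link is a rational homology sphere \cite{Mum}.
\end{itemize}

\section{The K3 surfaces}
Let $F(w,x,y,z)$ be the polynomial of Table~\ref{Tab}. Put $S:=\CC[w,x,y,z]/(F)$ and $U:=\{F=0\}\setminus\{0\}\subset\CC^4$. The polynomials are chosen so that $U$ is smooth.\footnote{If $F$ has four terms, it is a sum of polynomials of Fermat, chain and loop type. For $Q_{16}$, $W_{17}$, $S_{16}$, $Z_{18}$, the linear relation between the five exponent vectors is $r=(1,2,-4,7,-6)$, $(1,-5,3,7,-6)$, $(1,-4,2,6,-5)$, $(1,-2,0,5,-4)$ respectively. At a critical point the monomials take values $sr_k$ with $s\in\CC$. If $s\neq0$, then $\prod_{r_k\neq0}r_k^{r_k}=1$, which is false. So all five monomials vanish, and then $dF=0$ only at the origin.}
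Consider the group
\[ G:=\{t=(t_w,t_x,t_y,t_z)\in(\CC^*)^4 \mid M_1(t)=M_2(t)=M_3(t)=t_wt_xt_yt_z\}. \]
It contains $\CC^*$, acting with weights $q_0,\dots,q_3$. The subgroup $t_w=1$ has order $|\det(N-J)|=a$. It is therefore generated by the element $g$ of the table, where $\frac1a(b_0,\dots,b_3)$ stands for $(e^{2\pi\sqrt{-1}\,b_k/a})_k$. Thus $G$ is generated by $\CC^*$ and $g$, and $F$ transforms under $G$ like $wxyz$. We define the projective surface
\[ Y:=U/G \]
and let $\pi\colon X\to Y$ be its minimal resolution. Let $C_\infty$ and $C_0$ be the Weil divisors $w=0$ and $x=0$ on $Y$, and let $E_\infty$ and $E_0$ be their strict transforms.

\begin{remark}\label{RemGroup}
This is the surface of \cite{EP}, the quotient of a hypersurface in $\PP(q_0,\dots,q_3)$ by the cyclic group $G/\CC^*$. For $Z_{17}$, $Q_{17}$ and $W_{17}$, the generator printed in \cite[Table~4]{EP} does not preserve the hypersurface, and its weight on $w$ has to be changed. The group $G$ is also the one used in \cite{MU}.
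\end{remark}

For a character $\rho$ of $G$, let $S_\rho\subset S$ be the space of semi-invariants of character $\rho$, and let $\calO_\rho$ be the corresponding sheaf on $Y$. As $S$ is Cohen-Macaulay of dimension three, we have $H^0(U,\calO_U)=S$ and $H^1(U,\calO_U)=0$. The map $U\to Y$ is affine and sends $\calO_U$ to $\bigoplus_\rho\calO_\rho$. Hence
\begin{equation}\label{EqCoh}
H^0(Y,\calO_\rho)=S_\rho, \qquad H^1(Y,\calO_\rho)=0 .
\end{equation}

\begin{proposition}\label{PropK3}
At the image of a point whose stabiliser has order $k$, the surface $Y$ is locally isomorphic to $\CC^2/\ZZ_k$, where a generator acts by ${\rm diag}(\zeta,\zeta^{-1})$. The surface $X$ is a K3 surface.
\end{proposition}

\begin{proof}
Let $u\in U$. Keeping one non-zero coordinate of $u$ constant defines a smooth surface germ $\Sigma\subset U$ transversal to the orbit, the \emph{slice} at $u$. The finite abelian group $G_u$ acts faithfully on $\Sigma$, and $Y$ is locally $\Sigma/G_u$. The residue of $dw\wedge dx\wedge dy\wedge dz/F$ is a nowhere vanishing $G$-invariant $3$-form on $U$. Its contraction with the Euler vector field restricts to an invariant volume form on every slice. So $G_u$ is a diagonalisable subgroup of ${\rm SL}_2(\CC)$, which is the first assertion, and $\omega_Y\cong\calO_Y$. Since the singularities are rational double points, $\omega_X\cong\calO_X$, and $H^1(X,\calO_X)=H^1(Y,\calO_Y)=0$ by \eqref{EqCoh}.
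\end{proof}

The next statement is essentially contained in \cite[\S2]{ET}. We give a direct proof.

\begin{proposition}\label{PropInfty}
The curve $C_\infty$ is isomorphic to $\PP^1$. It has exactly three points $P_1,P_2,P_3$ with $xyz=0$, and $Y$ is smooth at its other points. The stabiliser at $P_i$ has order $\alpha_i$, and the slice has semi-invariant coordinates $(v,w)$ in which $x(v,0)$ vanishes to order $m_i$.
\end{proposition}

\begin{proof}
The curve $C_\infty$ is the quotient of the smooth connected surface $\{f=0\}\setminus\{0\}$, so it is smooth and irreducible. Forgetting $t_w$ identifies $G$ with the kernel of the surjection $(M_1:M_2:M_3)$ from $(\CC^*)^3$ onto the torus of $\PP^2$. Therefore the part $xyz\neq0$ of $C_\infty$ has trivial stabilisers and is isomorphic to the line $u_1+u_2+u_3=0$ with three points removed. These three points are displayed in Table~\ref{Tab}.

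The stabiliser at $P_i$ consists of the solutions of $M_1(t)=M_2(t)=M_3(t)$ in which the variables not vanishing at $P_i$ are set equal to $1$. In each row there are $\alpha_i$ of them. Since $\{f=0\}\setminus\{0\}$ is smooth, $w$ can be taken as one of two semi-invariant coordinates on the slice. The order of $x(v,0)$ is the local intersection number of $x=0$ and $f=0$. This is the multiplicity of the factor of $f(0,y,z)$ vanishing at $P_i$, or $0$ if $x\neq0$ at $P_i$. In each row it equals $m_i$.
\end{proof}

\noindent\textbf{Example $S_{16}$.} For $f=x^4y+xz^2+y^2z$ the stabilisers are given by $y=z^2=y^2z$, by $x^4=xz^2=z$ and by $x^4y=x=y^2$. These systems have $3$, $5$ and $7$ solutions in $(\CC^*)^2$. From $f(0,y,z)=y^2z$ we read off $(m_1,m_2,m_3)=(0,1,2)$.

\section{The tautological divisor on $X$}

\textbf{Local setting:} Let $\ZZ_k$ act on $(\CC^2,0)$ by $(v,w)\mapsto(\zeta v,\zeta^{-1}w)$, and let $\pi$ be the minimal resolution of the quotient. The resolution is toric and contains a chain of curves $A_0,A_1,\dots,A_k$. Here $A_0$ and $A_k$ are the strict transforms of $v=0$ and $w=0$, and the others are the exceptional $(-2)$-curves. An invariant Laurent monomial $v^sw^r$ has order $(s(k-j)+rj)/k$ along $A_j$.

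Let $h(v,w)\neq0$ be a germ which transforms like $v^m$, where $0\le m<k$, and let $C$ be the Weil divisor $h=0$ on the quotient. Put $L:=\pi^*\calO(C)/\text{torsion}$. The first part of the following lemma is the cyclic case of the McKay correspondence of \cite{GV,AV}.

\begin{lemma}\label{LemLocal}
{\rm (i)} The sheaf $L$ is invertible and has degree $\delta_{jm}$ on $A_j$ for $0<j<k$. Moreover $\pi_*L=\calO(C)$ and $R^1\pi_*L=0$.

{\rm (ii)} If $h(v,0)$ has order $m$, then the section of $L$ induced by $1\in\calO(C)$ has no zero on $A_k$.
\end{lemma}

\begin{proof}
The germs transforming like $v^m$ are generated over the invariants by $v^m$ and $w^{k-m}$. So multiplication by $h/v^m$ identifies $\calO(C)$ with the module generated by $1$ and $\varphi:=w^{k-m}/v^m$. The function $\varphi$ has order $j-m$ along $A_j$, so its zeros and poles are disjoint. Hence
\[ L\cong\calO+\varphi\,\calO=\calO\bigl(mA_0+(m-1)A_1+\dots+A_{m-1}\bigr), \]
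which gives the degrees. The torsion-free sheaf $\pi_*L$ contains the reflexive sheaf $\calO(C)$ and agrees with it outside a point, so the two are equal. Since $L$ is a quotient of $\calO^2$, the fibres have dimension at most one and $R^1\pi_*\calO=0$, we get $R^1\pi_*L=0$.

The section in (ii) corresponds to $h/v^m=c_0+c_1\varphi$, where $c_0,c_1$ are invariant and $c_0$ is a unit. Near $A_k$ the function $\varphi$ is regular, so $1$ generates $L$ there, and $\varphi$ vanishes on $A_k$.
\end{proof}

\noindent\textbf{Application:} By the lemma, $\pi^*\calO_Y(C_0)/\text{torsion}$ is a line bundle on $X$ with a canonical section. Let $D$ be its zero divisor. Then
\[ D=E_0+R, \qquad R\geq0 \text{ exceptional}, \qquad D\cdot R\geq0 . \]
We denote the curves $A_1,\dots,A_{\alpha_i-1}$ over $P_i$ by $E^i_1,\dots,E^i_{\alpha_i-1}$. The curve $E_\infty$ plays the role of $A_{\alpha_i}$. Together these curves form a \emph{star} of $(-2)$-curves with centre $E_\infty$ and three arms. If $a\geq3$, then $P_0:=(1:0:0:0)$ lies on $Y\setminus C_\infty$ and has stabiliser $\langle g\rangle$. Over it lies a chain of $(-2)$-curves $F_1,\dots,F_{a-1}$, disjoint from the star.

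\begin{proposition}\label{PropD}
The divisor $D$ has the following properties.
\begin{itemize}
\item[\rm(i)] $D\cdot E_\infty=0$ and $D\cdot E^i_j=\delta_{j,m_i}$.
\item[\rm(ii)] If the chain over $P_0$ is numbered from the appropriate end, then $D\cdot F_j=\delta_{j,1}$ for $a=3$ and $D\cdot F_j=\delta_{j,2}$ for $a=5$.
\item[\rm(iii)] $D^2=-2$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Proposition~\ref{PropInfty}, $x$ transforms like $v^{m_i}$ at $P_i$ and has no zeros on $C_\infty$ outside these points. As $m_i<\alpha_i$, both parts of Lemma~\ref{LemLocal} apply.

(ii) For $a=3$, the function $x$ is not invariant under $g$, so it transforms like one of the two coordinates of the slice. For $a=5$, the polynomial $F$ contains a term $xw^n$. Hence $z,y$ are coordinates on the slice, and $x$ transforms like $z^2$. Now apply Lemma~\ref{LemLocal}(i).

(iii) Let $\rho$ be the character of $x$, so that $\calO_Y(C_0)\cong\calO_\rho$. Since $q_1<q_2,q_3$, a monomial of degree $q_1$ is either $x$ or a power of $w$. But $g$ fixes $w$ and does not fix $x$. Thus $S_\rho=\CC x$. By \eqref{EqCoh} and Lemma~\ref{LemLocal}(i), we have $h^0(\calO_X(D))=1$ and $h^1(\calO_X(D))=0$. Also $h^2(\calO_X(D))=h^0(\calO_X(-D))=0$. The Riemann-Roch formula now reads $1=2+D^2/2$.
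\end{proof}

It remains to compare $D$ with $E_0$. Apart from the split cases and $W_{18}$, $S_{17}$, $U_{16}$, the polynomial $F(w,0,y,z)$ is irreducible. Indeed, it is $y^3+z^2$, or it is linear in $y$ or $z$ with coprime coefficients, or it is an Eisenstein polynomial in $w$ for the prime $z$. In the split cases it is $z^2+w^{2n}$, and $C_0$ has the two components $z=\pm\sqrt{-1}\,w^n$. Both pass through $P_3$.

\begin{corollary}\label{CorCurves}
{\rm (i)} If $F(w,0,y,z)$ is irreducible, then $D=E_0$ is a smooth rational curve.

{\rm (ii)} In the split cases, $E_0$ consists of two disjoint smooth rational curves $E_0'$ and $E_0''$. Each has intersection number $1$ with $E^3_1$ and $0$ with the other curves of the star.
\end{corollary}

\begin{proof}
An irreducible curve on a K3 surface has square at least $-2$, with equality only if it is smooth and rational. The exceptional curves span an even negative definite lattice, and
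\begin{equation}\label{EqSquare}
E_0^2=-2-2D\cdot R+R^2\leq-2+R^2 .
\end{equation}
In case (i) this forces $R=0$.

In case (ii), $E_0$ has total degree at least $2$ on the third arm, whereas $D$ has total degree $1$. So $R$ has a component in this arm, and \eqref{EqSquare} gives $(E_0'+E_0'')^2\leq-4$. Therefore $E_0'$ and $E_0''$ are disjoint $(-2)$-curves and $R^2=-2$. It follows that $R=E^3_r+\dots+E^3_s$ for some $r\leq s$. Let $A$ be the next curve towards the centre, that is, $E^3_{s+1}$ or $E_\infty$. Then $D\cdot A\geq R\cdot A=1$, so $A=E^3_2$ by Proposition~\ref{PropD}(i). Thus $E_0=D-E^3_1$. This divisor has degree $2$ on $E^3_1$ and degree $0$ on the rest of the star, and both of its components meet the third arm.
\end{proof}

\begin{remark}\label{RemRed}
For $W_{18}$ and $S_{17}$ we have $F(w,0,y,z)=z(y^2+z)$, and for $U_{16}$ we have $F(w,0,y,z)=yz(y+z)$. So $E_0$ is reducible, contrary to \cite[Proposition~5]{EP}. All components of $C_0$ pass through $(1:0:0:0)$, while $D$ has total degree $1$ on the chain over this point. Hence $R\neq0$, and $E_0^2\leq-4$ by \eqref{EqSquare}. The strict transform therefore cannot represent a vertex of a diagram in these three cases. The divisor $D$ has exactly the intersection numbers required of $E_0$ in \cite{EP}.
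\end{remark}

\section{Categories and their lattices}
Consider the following sequences of sheaves on $X$:
\begin{align*}
\calA_i&:=\bigl(\calO_{E^i_1}(-1),\dots,\calO_{E^i_{\alpha_i-1}}(-1)\bigr), &
\calC&:=\bigl(\calO_{E_\infty}(-1),\calO_{E_\infty},\calO_X\bigr),\\
\calA_3'&:=\bigl(B,\calO_{E^3_3}(-1),\dots,\calO_{E^3_{\alpha_3-1}}(-1)\bigr).
\end{align*}
Here $B$ is the spherical twist of $\calO_{E^3_2}(-1)$ along $\calO_{E^3_1}(-1)$, which is the non-split extension of the latter sheaf by the former. Let $\calT$ be the triangulated subcategory of $D^b(X)$ generated by the appropriate one of the following systems.
\[
\begin{array}{lll}
{\rm (I)} & a=2,\text{ not split:} & \calA_1,\ \calA_2,\ \calA_3,\ \calC,\ \calO_D\\[3pt]
{\rm (II)} & a=2,\text{ split:} & \calA_1,\ \calA_2,\ \calO_{E_0''}(-1),\ \calA_3',\ \calC,\ \calO_{E_0'}\\[3pt]
{\rm (III)} & a=3: & \calA_1,\ \calA_2,\ \calA_3,\ \calC,\ \calO_{F_1},\ \calO_D(-F_1)\\[3pt]
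{\rm (IV)} & a=5: & \calA_1,\ \calA_2,\ \calO_{E_0}(-1),\ \calA_3',\ \calC,\ \calO_{F_1},\ \calO_{F_2}(-1),\dots,\calO_{F_4}(-1)
\end{array}
\]
We also allow two variants. In (III$'$), the last two members of (III) are replaced by $\calO_{F_1}(-1),\calO_D$. In (IV$'$), the sheaf $\calO_{E_0}(-1)$ of (IV) is moved to the end.

\begin{remark}\label{RemLists}
By Corollary~\ref{CorCurves}, the systems of \cite[\S5]{EP} are (I), (II), (III$'$) and (IV$'$), with $D$ in place of $E_0$ in the cases of Remark~\ref{RemRed}. In the split cases the list printed there has the single entry $\calO_{E_0}$ and is one short of the Milnor number; in (II) the two components are entered separately. The systems with diagram $\Gamma$ itself are (I)--(IV). We treat these first and the two variants in the next section.
\end{remark}

\begin{theorem}[Ebeling-Ploog]\label{ThmMain}
For each of the twenty singularities and each of the above systems, the classes of the generators form a basis of the Grothendieck group $K(\calT)$. There is an isometry from $(K(\calT),-\chi)$ onto the Milnor lattice of $f^T$ which takes this basis to a distinguished basis of vanishing cycles. In particular, the two bases have the same Coxeter-Dynkin diagram.
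\end{theorem}

\begin{proof}[Proof for the systems {\rm (I)--(IV)}]
Write $\langle-,-\rangle$ for the negative Euler form and put $o:=-[\calO_X]$. If the sheaves $\mathcal F,\mathcal G$ are supported on curves, then Riemann-Roch gives
\[ \langle\mathcal F,\mathcal G\rangle=c_1(\mathcal F)\cdot c_1(\mathcal G),\qquad
\langle o,\mathcal F\rangle=\chi(\mathcal F),\qquad \langle o,o\rangle=-2 . \]
Each generator other than $\calO_X$ has as first Chern class a $(-2)$-curve, $E^3_1+E^3_2$ or $D$, so it is a root. Two of these sheaves have Euler characteristic $1$, namely the two neighbours of $\calO_X$ in the list, and the others have Euler characteristic $0$. Here we use $\chi(\calO_D)=-D^2/2=1$ and, in (III), $\chi(\calO_D(-F_1))=1-D\cdot F_1=0$.

Replace $[\calO_X]$ by $o$. Then $\calC$ provides the two central vertices and $\bullet_1$, and $\calA_i$ provides the $i$-th arm. The remaining edges come from Proposition~\ref{PropD} and Corollary~\ref{CorCurves}.
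\begin{itemize}
\item In (I) and (III), the last vertex $\bullet_a$ has first Chern class $D$. It is joined to $\bullet_{a-1}$ and to the $m_i$-th vertex of the $i$-th arm.
\item In (II), the third arm is $E_0'',\,E^3_1+E^3_2,\,E^3_3,\dots$. The vertex $\bullet_2$, supported on $E_0'$, is joined to its second vertex, and $(m_1,m_2,m_3)=(0,0,2)$.
\item In (IV), the third arm is $E_0,\,E^3_1+E^3_2,\,E^3_3,\dots$. The vertex $\bullet_3$, supported on $F_2$, is joined to its first vertex, and $(m_1,m_2,m_3)=(0,0,1)$.
\end{itemize}
So the diagram is $\Gamma$. Reversing the orientation of one cycle keeps a basis distinguished. By (F1), the generators therefore have the Gram matrix of a distinguished basis.

The classes of the generators span $K(\calT)$ by the definition of $\calT$. They are linearly independent because their Gram matrix is non-singular by (F2). Sending them to the distinguished basis defines the required isometry.
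\end{proof}

\begin{remark}
The same proof applies to the system (I) in the split cases, so one system serves all twelve singularities with $a=2$. Moreover $H^*(X,\calO_X(D))=\CC$ shows that $\calO_D$ is the spherical twist of $\calO_X$ along $\calO_X(-D)$. Thus $\calO_D$ is spherical even when $D$ is reducible.
\end{remark}

\section{Changes of basis and Coxeter elements}
The two variants require no further geometry. Call a sequence of roots \emph{good} if it has the Gram matrix of a distinguished basis of $f^T$. By the last paragraph of the preceding proof, it suffices to show that (III$'$) and (IV$'$) are good. Write $s_e(u)=u+\langle u,e\rangle e$. The following standard operations preserve goodness.
\begin{itemize}
\item Sign changes and the braid moves $(e,u)\mapsto(s_eu,e)$ and $(u,e)\mapsto(e,s_eu)$ on neighbours \cite[\S3]{E19}. We write $\sim$ for the equivalence they generate.
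\item Cyclic rotation, since $(e_1,\dots,e_n)\sim s_{e_1}(e_2,\dots,e_n,e_1)$.
\item Reversal of the order. Indeed, $f^T$ has real coefficients, so complex conjugation acts on the Milnor fibre over a real value (compare \cite{AC}). It preserves the orientation of this complex surface. It takes a morsification to a morsification, and a distinguished system of paths to one which is distinguished in the opposite order.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{ThmMain} for {\rm (III$'$)} and {\rm (IV$'$)}]
In (IV), the sheaf $\calO_{E_0}(-1)$ is orthogonal to $\calA_1$ and $\calA_2$. Moving it to the front and rotating gives (IV$'$).

Now let $a=3$. We compute in the numerical Grothendieck group of $X$. Let $p$ be the class of a point, and identify a divisor with the class of rank $0$ and Euler characteristic $0$ which has it as first Chern class. Let $T$ be the sequence formed by the three arms and $E_\infty,E_\infty+p$. Braid moves on the last three members give
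\begin{align*}
{\rm (III)}&\sim(T,\,o,\,F_1+p,\,D)\sim(T,\,o+D+F_1+p,\,o+F_1+p,\,o),\\
{\rm (III')}&\sim(T,\,o,\,F_1,\,D+p)\sim(T,\,o+D+p,\,o+D+F_1+p,\,o).
\end{align*}
In both sequences on the right, the last three roots have mutual products $-1$. On the span of $T$ they induce the linear forms $(\psi,\phi,\phi)$ and $(\psi,\psi,\phi)$ respectively, where $\phi=\langle o,-\rangle$ and $\psi=\langle o+D,-\rangle$.

Put $E^i_0:=p-\sum_{0<j<\alpha_i}E^i_j$ and read the lower index modulo $\alpha_i$. Then $\phi(E^i_j)=\delta_{j,0}$ and $\psi(E^i_j)=\delta_{j,m_i}$. Both forms vanish on $E_\infty$ and on
\[ H:=E_\infty+\sum_i\sum_{m_i<j<\alpha_i}E^i_j . \]
Let $T^*$ arise from $T$ by the substitution $E^i_j\mapsto E^i_{m_i-j}$, $E_\infty\mapsto-H$, $p\mapsto p$. It has the same Gram matrix as $T$, with the values of $\phi$ and $\psi$ interchanged.

We claim that $T$ is equivalent under $\sim$ to the reverse of $T^*$. Move the pair $(E_\infty,E_\infty+p)$ to the left past all $E^i_j$ with $j>m_i$, reflecting it each time. It becomes $(H,H+p)$. Next move this pair unchanged to the front. A root $u$ which it passes becomes $u-\langle u,H\rangle p$, so an arm with $m=m_i>0$ turns into
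\[ (E^i_1,\dots,E^i_{m-1},\ E^i_m-p,\ E^i_{m+1},\dots,E^i_{\alpha_i-1}). \]
Move $E^i_m-p$ to the right end, interchange the two remaining blocks, which are orthogonal, and move it back past $E^i_{m-1},\dots,E^i_1$, reflecting it at each step. The result is
\[ (E^i_{m+1},\dots,E^i_{\alpha_i-1},\ -E^i_0,\ E^i_1,\dots,E^i_{m-1}). \]
Since $(H,H+p)\sim(-H+p,-H)$ and different arms are orthogonal, the claim follows.

Applying the claim to (III), then reversing and rotating, we find that $T^*$ followed by a triple with the forms $(\phi,\phi,\psi)$ is good. This sequence has the same Gram matrix as $T$ followed by the triple with the forms $(\psi,\psi,\phi)$. Hence (III$'$) is good.
\end{proof}

The monodromy is the product of the reflections in the members of any distinguished basis \cite[\S2]{E19}. We thus recover the consequence drawn in \cite[\S6]{EP}.

\begin{corollary}
Let $e_1,\dots,e_\mu\in K(\calT)$ be the classes of one of the above systems. The isometry of Theorem~\ref{ThmMain} takes the Coxeter element $s_{e_1}\cdots s_{e_\mu}$ to the monodromy operator of $f^T$.
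\end{corollary}

\begin{thebibliography}{KMU}
\bibitem[AC]{AC} N.~A'Campo: Monodromy of real isolated singularities. Topology 42 (2003), 1229--1240.

\bibitem[AV]{AV} M.~Artin, J.-L.~Verdier: Reflexive modules over rational double points. Math.\ Ann.\ 270 (1985), 79--82.

\bibitem[E1]{E83} W.~Ebeling: Milnor lattices and geometric bases of some special singularities. Enseign.\ Math.\ (2) 29 (1983), 263--280.

\bibitem[E2]{E19} W.~Ebeling: Distinguished bases and monodromy of complex hypersurface singularities. arXiv:1905.12435.

\bibitem[EP1]{EP10} W.~Ebeling, D.~Ploog: McKay correspondence for the Poincar\'e series of Kleinian and Fuchsian singularities. Math.\ Ann.\ 347 (2010), 689--702.

\bibitem[EP2]{EP} W.~Ebeling, D.~Ploog: A geometric construction of Coxeter-Dynkin diagrams of bimodal singularities. Manuscripta Math.\ 140 (2013), 195--212. We refer to the corrected version, arXiv:1102.5024v2.

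\bibitem[ET]{ET} W.~Ebeling, A.~Takahashi: Strange duality of weighted homogeneous polynomials. Compos.\ Math.\ 147 (2011), 1413--1433.

\bibitem[EW]{EW} W.~Ebeling, C.~T.~C.~Wall: Kodaira singularities and an extension of Arnold's strange duality. Compositio Math.\ 56 (1985), 3--77.

\bibitem[GV]{GV} G.~Gonzalez-Sprinberg, J.-L.~Verdier: Construction g\'eom\'etrique de la correspondance de McKay. Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) 16 (1983), 409--449.

\bibitem[KMU]{KMU} M.~Kobayashi, M.~Mase, K.~Ueda: A note on exceptional unimodal singularities and K3 surfaces. arXiv:1107.2169.

\bibitem[MU]{MU} M.~Mase, K.~Ueda: A note on bimodal singularities and mirror symmetry. Manuscripta Math.\ 146 (2015), 153--177.

\bibitem[Mum]{Mum} D.~Mumford: The topology of normal singularities of an algebraic surface and a criterion for simplicity. Publ.\ Math.\ IH\'ES 9 (1961), 5--22.
\end{thebibliography}

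\end{document}
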